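# Mirror-independent limits on the radiative width of the excitonic molecule in planar microcavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the radiative width $\Gamma$ of an excitonic molecule (XX) in a planar microcavity with arbitrary lossless mirrors. The bipolariton model is treated to all orders in the exciton–photon coupling, with the cavity, leaky, guided and interface modes of both polarizations included. We prove that $\Gamma$ lies between two explicit limits, $\Gamma_-$ and $\Gamma_+$, which depend on the quantum well and the spacer thickness but not on the mirrors or the detuning. The error is of the order of the ratio of the XX binding energy to the photon energy, uniformly in the mirror design. The limits are sharp, being the widths in an ideal cavity on the two sides of a critical point. For a compact molecule in a $\lambda$-cavity, with an exciton linewidth well below the binding energy, they are $3/8$ and $15/8$ of the width in a bare well. We also derive an exact sum rule for models with discrete cavity modes and a bound on the decay into two interface polaritons.

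## I. Introduction

An excitonic molecule in a quantum well (QW) decays radiatively by breaking into two polaritons with opposite in-plane momenta. Since the molecule is smaller than the optical wavelength, the whole light cone takes part. In a microcavity (MC) the XX width therefore depends on the reflection from the mirrors at all angles, and not only near normal incidence.

Ivanov, Borri, Langbein and Woggon [1] made this point using the bipolariton model [2]. They identified a "hidden" decay channel at large in-plane momentum and two critical points, $M_1$ and $M_2$, in the detuning dependence. They inferred XX widths of 0.2–0.3 meV in a GaAs $\lambda$-cavity and about 0.1 meV in a bare QW. Their calculation keeps two photon modes of an ideal cavity, and it imitates the Bragg mirrors by switching the confinement off above a chosen momentum. For a bare QW, both decay into an exciton and a photon [3] and dissociation into two interface polaritons [1,4] have been proposed as the main channel.

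The XX width has since become important for the polariton Feshbach resonance [5–7] and for dissipative polariton blockade [8]. The two-polariton problem with a single planar cavity mode has been solved [9–11]. In particular, Vermilyea and Fogler [11] give the contact-interaction scattering matrix to first order in the photon-to-exciton mass ratio. Bastarrachea-Magnani *et al.* [9] find a single-mode radiative damping about two orders of magnitude below the value fitted to experiment. Recent microscopic treatments of the XX–photon coupling are given in Refs. [12,13]. To our knowledge, it has not been determined how much the omitted photon modes can add to the width, or how much they must add.

We answer both questions by taking the squared in-plane momentum, rather than the energy, as the spectral variable. The polariton pairs of a given energy then define a positive measure, and the spacer alone fixes a family of its integrals. Bounding the width becomes a moment problem, which we solve by the method of Chebyshev, Markov, Stieltjes and Posse [14]. That method, and its extension from polynomials to entire functions [15], are known. What is new here is the reduction of the two-polariton problem to this form, with an error uniform in the mirrors, and the limits which follow.

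The main results are (i) sharp two-sided limits on the XX width for arbitrary mirrors, (ii) an exact sum rule for any number of discrete cavity modes, and (iii) a bound on the interface-polariton channel.

In Sec. II we formulate the model, derive the sum rule, and reduce the pair problem to a one-dimensional wave equation. In Sec. III we state and prove the limits. In Sec. IV we evaluate them and compare with Ref. [1]. Section V is a summary.

## II. The bipolariton state in an arbitrary planar structure

We put $\hbar=1$. One-particle energies $\omega$ are measured from the exciton energy $E_X$, and pair energies $E$ from $2E_X$. As in Ref. [1], excitons are bosons of mass $M$, only opposite spins interact, and the molecule is at rest. We write $s=p_\parallel^2$.

### A. Optically dressed excitons

The QW is a thin sheet at $z=0$, in the middle of a spacer $|z|<\ell$ with dielectric constant $\varepsilon_b$. Let $p_0=E_X\sqrt{\varepsilon_b}/c$, $m=p_0^2/E_X$ and $\eta(z)=\varepsilon(z)/\varepsilon_b$.

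The model uses the resonant approximation: $\varepsilon_b(E_X+\omega)^2/c^2$ is replaced by $p_0^2+2m\omega$, and the coupling constant is taken at $E_X$. There is no restriction on the propagation angle. The field obeys

$$
-(wu')'+w\,[\,s-\eta\,(p_0^2+2m\omega)\,]\,u=0 . \tag{1}
$$

Transverse excitons ($\alpha=T$) couple to TE waves, for which $u$ is the electric field and $w=1$. Longitudinal excitons ($\alpha=L$) couple to TM waves, for which $u$ is the magnetic field and $w=1/\eta$.

The two mirrors need not be alike. Each is one of the following:

- a finite stack of lossless layers on a half-space, with $0<\eta\le\eta_1$;
- an ideal wall, $\mp u'(\pm\ell)=\beta u(\pm\ell)$, with a constant $\beta$ for each polarization, $-\beta_1\le\beta\le\infty$.

The numbers $\eta_1\ge1$ and $\beta_1\ge0$ are arbitrary but fixed. The number and thicknesses of the layers are unrestricted.

Let $u_\pm$ be the solutions on $z\gtrless0$ which decay at infinity or satisfy the wall condition. Normalize them by $u_\pm(0)=1$ and define the admittances $Y_\pm=\mp u_\pm'(0)$. Matching the field across the sheet gives the standard exciton propagator and self-energies (cf. Ref. [16]):

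$$
G_\alpha=\frac1{\omega-s/2M-\Sigma_\alpha},\qquad
\Sigma_T=-\frac{\Gamma_Xp_0}{Y_++Y_-},\qquad
\Sigma_L=\frac{\Gamma_X/p_0}{Y_+^{-1}+Y_-^{-1}} . \tag{2}
$$

Here $\Gamma_X$ is the radiative width of an exciton at rest in a bare QW. For the bare QW, $Y_\pm=\kappa\equiv(s-p_0^2-2m\omega)^{1/2}$.

We shall need negative and complex $s$. Multiplying Eq. (1) by $u_\pm^*$ and integrating over the corresponding side gives

$$
{\rm Im}\,Y_\pm=\int w\,({\rm Im}\,s-2m\eta\,{\rm Im}\,\omega)\,|u_\pm|^2dz . \tag{3}
$$

Wherever the bracket is negative for all $z$, both $\Sigma_\alpha$ are therefore analytic and have negative imaginary part.

Let ${\rm Im}\,\omega\ge0$, ${\rm Im}\,s=-y\le0$ and $\gamma={\rm Im}\,\omega+y/2M>0$. Since $\Sigma_\alpha=O(|\omega|^{1/2})$ as $\omega\to i\infty$, the propagator has unit spectral weight. Hence

$$
|G_\alpha|^2\le-\frac{{\rm Im}\,G_\alpha}{\gamma},\qquad
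-\int{\rm Im}\,G_\alpha\;d({\rm Re}\,\omega)=\pi . \tag{4}
$$

### B. Radiative corrections to the molecule state

Two dressed excitons with opposite momenta have the propagator

$$
\Pi_\alpha(E,s)=\frac{i}{2\pi}\int_{-\infty}^{\infty}dx\;G_\alpha(E/2+x,s)\,G_\alpha(E/2-x,s). \tag{5}
$$

For real $s$ and ${\rm Im}\,E>0$, this is the sum of $(E-\omega_i-\omega_j)^{-1}$ over all polariton pairs, weighted by their exciton fractions. It generalizes Eq. (15) of Ref. [1]. By Eq. (4) it continues analytically to ${\rm Im}\,s<0$, with $|\Pi_\alpha|\le1/2\gamma$. An $s$-wave $\sigma^+\sigma^-$ pair is an equal superposition of $TT$ and $LL$ pairs, so its propagator is $\Pi=(\Pi_T+\Pi_L)/2$.

Let $\epsilon$ and $\Psi(s)$ be the binding energy and wavefunction of the molecule without light, with $\int_0^\infty\Psi^2ds/4\pi=1$. Define

$$f(s)=(\epsilon+s/M)^2\,\Psi^2(s).$$

The exactly solvable bipolariton model has a separable interaction, $W(s,s')\propto-\sqrt{f(s)f(s')}$, whose strength is fixed by $\epsilon$. The ladder series is then geometric, and the scattering matrix at $E<0$ is

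$$
T(E;s,s')=\frac{\sqrt{f(s)f(s')}}{(E+\epsilon)\,\mathcal N(E)-\Delta(E)+i\Gamma(E)/2}, \tag{6}
$$

$$
\Delta-\frac i2\Gamma=\int_0^\infty\frac{ds}{4\pi}\,f(s)\left[\Pi(E+i0,s)-\frac1{E-s/M}\right]. \tag{7}
$$

Here $\mathcal N(E)=\int(ds/4\pi)\,\Psi^2(\epsilon+s/M)/(s/M-E)$ is real and equals 1 at $E=-\epsilon$. The XX Lamb shift and width are $\Delta$ and $\Gamma$ at the resonance energy. The limits of Sec. III hold at every $E<0$. In the applications we take the on-shell value $E=-\epsilon$.

For a local short-range potential, Eq. (7) is the first term of the exact resonance denominator. To see this, write the light-free scattering matrix as $|W|^{1/2}[\,|v\rangle\langle v|/(E+\epsilon)+\tau\,]|W|^{1/2}$, and put $B=|W|^{1/2}[\Pi-(E-s/M)^{-1}]|W|^{1/2}$. The denominator is $E+\epsilon-\langle v|B(1-\tau B)^{-1}|v\rangle$, and Eq. (7) is $\langle v|B|v\rangle$. For such potentials our results concern this term only.

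We now define positive measures on the whole real $s$ axis, in terms of which

$$
d\nu_\alpha=-\frac{{\rm Im}\,\Pi_\alpha(E+i0,s)}{\pi M}\,ds,\qquad
\Gamma=\frac M4\sum_\alpha\int_0^\infty f\,d\nu_\alpha . \tag{8}
$$

Weight at $s>0$ describes open decay channels, and weight at $s<0$ describes closed ones. A critical point occurs when a $\delta$-peak of $\nu_\alpha$ crosses $s=0$.

### C. Sum rule for discrete cavity modes

Consider first the truncated models in common use. They have finitely many polarization-degenerate photon modes, with energies $\delta^{(j)}+s/2m$ and Rabi splittings $\Omega_j$. Two modes give the three-branch model of Ref. [1] in the resonant approximation.

The Hamiltonian of a noninteracting pair is a matrix $H_0+sD$. Here $D$ is diagonal, with entries $1/M$ for two excitons, $1/2m_r$ for an exciton and a photon, and $1/m$ for two photons, where $m_r=mM/(m+M)$. If $|0\rangle$ is the two-exciton state, then

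$$
\Pi=M\langle0|(\mathcal L-s)^{-1}|0\rangle,\qquad \mathcal L=D^{-1/2}(E-H_0)D^{-1/2}.
$$

So $\nu$ is the spectral measure of the Hermitian matrix $\mathcal L$ in the state $|0\rangle$. This state has diagonal element $ME$. It couples only to the exciton–photon states, with squared matrix elements $(\Omega_j^2/2)\,M\,(2m_r)$. Therefore

$$
\int_{-\infty}^{\infty}(s-ME)^2\,d\nu=Mm_r\sum_j\Omega_j^2 . \tag{9}
$$

On shell, $f=(s-ME)^2\Psi^2/M^2$, and Eqs. (8) and (9) give

$$
\Gamma\le\frac{m_r}{2}\,\max_s\Psi^2(s)\,\sum_j\Omega_j^2 . \tag{10}
$$

Both relations are exact for all detunings, masses and coupling strengths. Strong coupling moves weight between the pair channels, but the total in Eq. (9) keeps its second-order value.

For one mode with detuning $\delta$ the distribution is explicit. Neglect the exciton kinetic energy, which is of relative order $m/M$, and put $d=\delta+s/2m$. Inversion of the $3\times3$ matrix gives

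$$
\epsilon^2\Big(\Pi+\frac1\epsilon\Big)=\frac{\Omega^2/2}{\Omega^2+\epsilon^2}\left[\frac{\epsilon^2}{\delta_1-d+i0}+\frac{\Omega^2}{\delta_2-d+i0}\right].
$$

Here $\delta_1=-\epsilon$ and $\delta_2=(\Omega^2-\epsilon^2)/2\epsilon$ are the critical detunings of Ref. [1]. For detunings at which the outgoing momenta are small on the scale of $\Psi$,

$$
\Gamma=\frac{m\Omega^2\Psi^2(0)}{2}\;\frac{\epsilon^2\,\Theta(\delta_1-\delta)+\Omega^2\,\Theta(\delta_2-\delta)}{\Omega^2+\epsilon^2}. \tag{11}
$$

The bound (10) is thus reached for $\delta<\delta_1$.

This case also provides a check against earlier work. For a contact interaction $\Psi^2(0)=4\pi/M\epsilon$. With the parameters of Ref. [9] ($\Omega=3.5$ meV, $\epsilon=0.7$ meV, $m/M=10^{-4}$), Eq. (11) gives $\Gamma/2=5.3\ \mu$eV for $\delta_1<\delta<\delta_2$. The numerical value reported there is about $5\ \mu$eV.

### D. Reduction to a one-dimensional problem

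We return to the full structure. Freezing the frequency argument of the self-energy defines

$$
\Pi^0_\alpha(E,s)=\frac1{E-s/M-2\Sigma_\alpha(0,s)} . \tag{12}
$$

Let $\nu^0_\alpha$ be the measure obtained from $\Pi^0_\alpha(E,s-i0)$ as in Eq. (8). At a given real $s$, $\Pi^0$ can be a poor approximation to $\Pi$, because $\Sigma$ has sharp resonances. It is, however, accurate after averaging over $s$:

*For every smooth function $\varphi$ of compact support,*

$$
\Big|\int\varphi\,d\nu_\alpha-\int\varphi\,d\nu^0_\alpha\Big|\le C\,\frac{\epsilon}{E_X}, \tag{13}
$$

*where $C$ is independent of the mirrors and of $E_X$.*

Throughout, $C$ may depend on the test function and on $E,\epsilon,M,\Gamma_X,p_0,\ell,\eta_1,\beta_1$. With these fixed, $\epsilon/E_X$ is proportional to $m$. Small $m$ does not mean weak coupling: the ideal-cavity splitting, $\Omega^2=2\Gamma_XE_X/p_0\ell$, grows as $m$ decreases.

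To prove Eq. (13), take $E$ real and let $s=t-iy$ range over a bounded set with $y>0$. We drop the index $\alpha$ and put

$$
\gamma=\frac y{2M},\quad b=\frac{y}{2m\eta_1},\quad \Sigma_0=\Sigma(0,s),\quad A=-\frac s{2M}-\Sigma_0,\quad G^0=\frac1{\omega+A}.
$$

The function $G^0$ satisfies Eq. (4), and inserting it in Eq. (5) gives $\Pi^0$.

(i) *A bound on the self-energy.* In the spacer, $u_\pm=\cosh\kappa|z|-Y_\pm\kappa^{-1}\sinh\kappa|z|$. The two functions in this expression are linearly independent. At $\omega=0$, $\kappa^2$ is bounded, so the least eigenvalue of their Gram matrix on $(0,\ell)$ is at least some $c_0>0$. Keeping only the spacer in Eq. (3), we obtain

$${\rm Im}\,Y_\pm\le-c_0y\,(1+|Y_\pm|^2).$$

Both denominators of the self-energies in Eq. (2) then have modulus at least $2c_0y$. Hence $|\Sigma_0|,|A|\le C/y$ for all mirrors.

(ii) *Frequency dependence.* By Eq. (3), $\Sigma(\omega,s)$ maps the half-plane ${\rm Im}\,\omega>-b$ into the lower half-plane. The Schwarz lemma gives $|\Sigma-\Sigma_0|/|\Sigma-\Sigma_0^*|\le|\omega|/|\omega+2ib|$, and therefore

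$$
|\Sigma(\omega,s)-\Sigma_0|\le2|\Sigma_0|\,|\omega|/b\qquad(|\omega|\le b/2). \tag{14}
$$

(iii) *The convolution.* We show that

$$
|\Pi-\Pi^0|\le Cm/y^5 . \tag{15}
$$

Let $X=b/4$. If $X\le|E|+2|A|+2|\Sigma_0|$, then $m\ge y^2/C$, and Eq. (15) follows from $|\Pi|,|\Pi^0|\le1/2\gamma$.

Otherwise Eq. (14) applies to $\omega=E/2+x$ for all $|x|\le X$. For real $x$ in this range, use $G-G^0=G\,(\Sigma-\Sigma_0)\,G^0$ and $|\omega G^0|\le1+|A|/\gamma$. They give $|G-G^0|\le Cmy^{-4}|G|$. By the Cauchy–Schwarz inequality and Eq. (4), the range $|x|\le X$ contributes at most $Cm/y^5$ to $\Pi-\Pi^0$.

On the upper semicircle $|x|=X$ we have $G=1/x+O(1/yX^2)$. Deforming the contour gives $\int_{-X}^XG\,dx=-i\pi+O(m/y^2)$. Since the total spectral weight is fixed by Eq. (4),

$$\int_{|x|>X}|G|^2dx\le Cm/y^3 .$$

The same holds for $G^0$. The tails of both convolutions are thus $O(m/y^3)$, which proves Eq. (15).

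(iv) *Return to real $s$.* We use an almost analytic extension of $\varphi$ [17],

$$\tilde\varphi(t-iy)=\chi_0(y)\sum_{n=0}^5\varphi^{(n)}(t)\frac{(-iy)^n}{n!},$$

where $\chi_0$ is a smooth cutoff equal to 1 near $y=0$. It satisfies $|\partial\tilde\varphi/\partial s^*|\le Cy^5$. Apply Stokes' theorem at ${\rm Im}\,E>0$ and let ${\rm Im}\,E\to0$, which is allowed because $|\Pi|\le M/y$. The result is

$$
\int\varphi\,d\nu=\frac2{\pi M}\,{\rm Re}\iint_{y>0}\frac{\partial\tilde\varphi}{\partial s^*}\;\Pi(E,t-iy)\,dt\,dy .
$$

The same formula relates $\nu^0$ to $\Pi^0$. Subtracting the two and using Eq. (15) proves Eq. (13).

We also need the fact that $\nu_\alpha$ and $\nu_\alpha^0$ vanish above some $s_{\max}$ independent of the mirrors and of $m$. For real $\omega\le0$ and $s>\eta_1p_0^2$, the bracket in Eq. (1) is positive. The admittance $Y_\ell$ at the spacer edge is then real and at least $-\beta_1$. At the QW,

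$$Y=\kappa\,\frac{Y_\ell+\kappa\tanh\kappa\ell}{\kappa+Y_\ell\tanh\kappa\ell}\ge\frac\kappa2$$

once $s$ is large enough. Then $\Sigma_L>0$ and $\Sigma_T\ge-\Gamma_Xp_0/\kappa$. For $s>s_{\max}$, $1/G_\alpha$ is consequently real and negative at all $\omega\le0$. There are no polaritons of negative energy, and no pairs of energy $E<0$. Likewise $1/\Pi_\alpha^0$ is real and negative there.

## III. Limits on the radiative width

### A. Statement of the limits

We assume that $f(0)$ is finite and that $f$ is completely monotone, that is, $(-1)^nf^{(n)}(s)\ge0$ for all $n$ and $s>0$. This holds for the contact interaction ($f$ constant) and for a Gaussian form factor. It also holds for the deuteron wavefunction of Ref. [1],

$$\Psi^2=\frac{8\pi a^2}{(1+a^2s)^3},$$

when $M\epsilon a^2\ge1$, since $f$ is then a positive combination of negative powers of $1+a^2s$.

Put $k=(p_0^2-s)^{1/2}$ and $\epsilon_s=s/M-E$, and define

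$$
V_s^T(z)=\epsilon_s\cos kz-\Gamma_Xp_0\frac{\sin kz}{k},\qquad
V_s^L(z)=\epsilon_sp_0\frac{\sin kz}k+\Gamma_X\cos kz . \tag{16}
$$

For each polarization, let $s_j$ be the roots of

$$
V_s'(\ell)\,V_0(\ell)=V_s(\ell)\,V_0'(\ell), \tag{17}
$$

where primes denote $z$ derivatives. One root is $s=0$, and finitely many are positive. To each root $s_j\ge0$ assign a partial width, and form two sums:

$$
\Gamma_{\alpha j}=\frac{\Gamma_Xp_0\,f(s_j)}{4\left[\int_0^\ell(V^\alpha_{s_j})^2dz+\Gamma_Xp_0/M\right]},\qquad
\Gamma_-=\sum_{\alpha,\;s_j>0}\Gamma_{\alpha j},\qquad
\Gamma_+=\sum_{\alpha,\;s_j\ge0}\Gamma_{\alpha j}. \tag{18}
$$

Our main result is the following.

*For any two mirrors of the kind specified in Sec. II A, and any $E<0$,*

$$
\boxed{\;\Gamma_--C\frac{\epsilon}{E_X}\;\le\;\Gamma(E)\;\le\;\Gamma_++C\frac{\epsilon}{E_X}\;} \tag{19}
$$

*with $C$ independent of the mirrors and of $E_X$. Both $\Gamma_-$ and $\Gamma_+$ are approached by cavities with ideal walls, so neither can be improved.*

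The ratio $\Gamma_X/\epsilon$ is arbitrary. The detuning is arbitrary too, because it is set by the reflection phases of the mirrors.

### B. An identity valid for all mirrors

We first represent $\nu^0_\alpha$ as a spectral measure. Consider vectors $\Phi=(\xi,u(z))$ with squared norm $|\xi|^2+\int w|u|^2dz$, and put $g=(2M\Gamma_Xp_0)^{1/2}$. Away from $z=0$, the operator $\mathcal L_\alpha$ acts on the field by $u\mapsto(wu')'/w+\eta p_0^2u$. The matching conditions at $z=0$ and the action on $\xi$ are

$$
\begin{aligned}
T:&\quad u\ \text{continuous},& u'(0^+)-u'(0^-)&=-g\xi,& \xi&\mapsto ME\xi+g\,u(0);\\
L:&\quad u'\ \text{continuous},& u(0^+)-u(0^-)&=g\xi/p_0,& \xi&\mapsto ME\xi+g\,u'(0)/p_0 .
\end{aligned} \tag{20}
$$

These operators are self-adjoint and bounded above. They belong to the closed quadratic form $ME|\xi|^2-\int w(|u'|^2-\eta p_0^2|u|^2)\,dz$, with $-\beta|u|^2$ added at each wall. For $T$ one also adds $2g\,{\rm Re}[\xi^*u(0)]$. For $L$ one imposes the jump of $u$ as a constraint.

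Solving $(\mathcal L_\alpha-s)\Phi=|0\rangle\equiv(1,0)$ with $u\propto u_\pm$ gives $\xi=[ME-s-2M\Sigma_\alpha(0,s)]^{-1}$. Hence $\Pi^0_\alpha=M\langle0|(\mathcal L_\alpha-s)^{-1}|0\rangle$, and $\nu_\alpha^0$ is the spectral measure of $\mathcal L_\alpha$ in the state $|0\rangle$.

We again drop $\alpha$. Let $u_s=(M/g)V_s$ on $0<z<\ell$. Continue it to $z<0$ as an even function for $T$ and an odd function for $L$, and set it to zero outside the spacer. The vector $\Phi_s=(1,u_s)$ satisfies Eq. (20) and solves the eigenvalue equation inside the spacer. Define

$$K(s,t)=1+2\int_0^\ell u_su_t\,dz,$$

which equals $\langle\Phi_s|\Phi_t\rangle$ for real $s$ and $t$.

Now take any eigenmode $(\xi,u)$ of the complete structure, discrete or continuous, with eigenvalue $s$. Equation (20) fixes the value and slope at $z=0^+$ of its even ($T$) or odd ($L$) part in terms of $\xi$. Inside the spacer this part is therefore $\xi u_s$, whatever the mirrors are. The part of opposite parity is orthogonal to $\Phi_t$.

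The overlap of every eigenmode with $\Phi_t$ is thus $K(s,t)$ times its overlap with $|0\rangle$. By completeness of the eigenmodes, $\Phi_t=K(\mathcal L,t)|0\rangle$. Taking scalar products, we obtain

$$
\int K(s,t)\,K(s,t')\,d\nu^0(s)=K(t,t') . \tag{21}
$$

The right-hand side does not involve the mirrors.

For both polarizations, $u_s'u_t-u_su_t'=(s-t)/2$ at $z=0^+$. Integration by parts then gives

$$
(s-t)K(s,t)=2\,[u_s'u_t-u_su_t']_{z=\ell}. \tag{22}
$$

The roots of Eq. (17) are therefore the zeros of $F(s)=sK(s,0)$. They are eigenvalues of $\mathcal L$ for two walls with $\beta_*=-V_0'(\ell)/V_0(\ell)$, so they are real and bounded above.

At a root, the boundary data of $u_{s_j}$ are proportional to those of $u_0$. Equation (22) then shows that $(s-s_j)K(s,s_j)$ is proportional to $F(s)$. Since $K(s_j,s_j)>0$, the zeros are simple, and

$$
L_j(s)\equiv\frac{F(s)}{F'(s_j)(s-s_j)}=\mu_jK(s,s_j),\qquad\mu_j=\frac1{K(s_j,s_j)} .
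$$

In particular $K(s_i,s_j)=0$ for $i\ne j$, and Eq. (21) becomes

$$
\int L_iL_j\,d\nu^0=\mu_j\,\delta_{ij}. \tag{23}
$$

The partial widths of Eq. (18) are $\Gamma_{\alpha j}=M\mu_jf(s_j)/4$.

### C. Upper and lower approximations to the vertex

Following Posse's construction [14], we seek functions $\varphi_\pm$ which bound $f(s)\Theta(s)$ from above and below, and whose integrals are fixed by Eq. (23).

Let $h(t)=tf(t)/F^2(t)$. It has double poles at the $r$ positive roots and a simple pole at zero. Let $R_-$ be the sum of its principal parts at the positive roots, and let $R_+=R_-+f(0)/[F'(0)^2\,t]$. Define the entire functions

$$\varphi_\pm(s)=\frac{F^2(s)}{s}\,R_\pm(s).$$

They equal $f(s_j)$ at the positive roots, while $\varphi_+(0)=f(0)$ and $\varphi_-(0)=0$.

(i) *Their integrals.* The rational function $R_\pm(s)/s$ has at most double poles, located at the roots $s_j\ge0$, and it is $O(s^{-2})$ at infinity. It is therefore a linear combination of the functions $1/[(s-s_i)(s-s_j)]$. Thus $\varphi_\pm=\sum c_{ij}L_iL_j$, with $c_{jj}=\varphi_\pm(s_j)$. By Eq. (23),

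$$
\int\varphi_+\,d\nu^0=\sum_{s_j\ge0}\mu_jf(s_j),\qquad
\int\varphi_-\,d\nu^0=\sum_{s_j>0}\mu_jf(s_j). \tag{24}
$$

(ii) *The inequalities.* We show that on the whole real axis

$$
\varphi_-(s)\le f(s)\,\Theta(s)\le\varphi_+(s). \tag{25}
$$

The function $F$ is entire of order $1/2$, so Hadamard's theorem gives $F\propto s\prod_{s_j\neq0}(1-s/s_j)$. We may therefore write $h=f_\pm/Q_\pm$, where

$$
Q_-=\prod_{s_j>0}(t-s_j)^2,\qquad Q_+=t\,Q_-,\qquad
f_+=c_1f(t)\prod_{s_j<0}\Big(1+\frac t{|s_j|}\Big)^{-2},\qquad f_-=\frac{f_+}{t},
$$

with $c_1>0$. Products and limits of completely monotone functions are completely monotone, so $f_\pm$ are completely monotone on $t>0$. By the mean value theorem, a divided difference of such a function over $n$ points has the sign $(-1)^{n-1}$.

For $s>0$ we have $f-\varphi_\pm=(F^2/s)(h-R_\pm)$. The last factor is the divided difference of $f_\pm$ over the point $s$ and the zeros of $Q_\pm$, counted with multiplicity. There are $2r+2$ points for the upper sign and $2r+1$ for the lower. Hence $f-\varphi_+\le0\le f-\varphi_-$.

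For $s<0$, the quantity $-R_\pm(s)$ is the divided difference of $t\mapsto f_\pm(t)/(t-s)$ over the zeros of $Q_\pm$. This function is again completely monotone, and there are now $2r+1$ and $2r$ points. Hence $R_+\le0\le R_-$ (with $R_-=0$ if $r=0$). Since $F^2/s\le0$, we obtain $\varphi_-\le0\le\varphi_+$.

This proves Eq. (25). At $s=0$ it holds for any convention $0\le\Theta(0)\le1$.

### D. Completion of the proof and sharpness

Choose a smooth function $\chi$ of compact support, with $0\le\chi\le1$ and $\chi=1$ on $[0,s_{\max}]$. By Eqs. (25) and (13),

$$
\int f\Theta\,d\nu\le\int\chi\varphi_+\,d\nu\le\int\chi\varphi_+\,d\nu^0+C\frac\epsilon{E_X}\le\int\varphi_+\,d\nu^0+C\frac\epsilon{E_X}.
$$

For $\varphi_-$ the inequalities and the sign of the error are reversed, because $\varphi_-\le0$ at $s<0$ and both measures vanish above $s_{\max}$. The test functions $\chi\varphi_\pm$ do not depend on the mirrors or on $m$. Inserting Eq. (24) and summing over polarizations in Eq. (8) proves Eq. (19).

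To show sharpness, put $\tan\theta=\Gamma_X/|E|$. Then $V_0^T\propto\cos(p_0z+\theta)$ and $V_0^L\propto\sin(p_0z+\theta)$, so that

$$\beta_*^T=p_0\tan(p_0\ell+\theta),\qquad\beta_*^L=-p_0\cot(p_0\ell+\theta).$$

Their product is $-p_0^2$, so a single reactive surface impedance realizes both. With these walls, $\nu^0=\sum_j\mu_j\delta(s-s_j)$ has a peak at $s=0$. Two polaritons at rest then have total energy $E$, which is the critical point $M_2$.

Now change the wall impedance slightly. First-order perturbation theory moves this peak at the rate $ds/d\beta=-2u_0^2(\ell)/K(0,0)$, in the same direction for both polarizations. If $\beta_*$ is infinite, one uses $-1/\beta$ as the parameter. Once the peak is away from $s=0$, Eq. (13) shows that $\Gamma$ tends to the sum over the peaks at $s>0$ as $\epsilon/E_X\to0$. Letting $\beta\to\beta_*$ from the two sides gives $\Gamma_+$ and $\Gamma_-$.

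## IV. Discussion

From here on $E=-\epsilon$. We begin with the bare QW, which is the reference structure.

Only $T$ excitons form interface polaritons of negative energy. If $Z\le1$ is their exciton fraction, Eq. (2) gives $d\omega/ds=Z\,(1/2M+\Gamma_Xp_0/4\kappa^3)$. The condition $2\omega=-\epsilon$ fixes $\kappa=\Gamma_Xp_0/\epsilon_s$. The width for decay into two interface polaritons is then

$$
\Gamma_{\rm IP}=\frac{fZ^2}{8\,d\omega/ds}\le\frac{\Psi^2(s)\,p_0^2\,\Gamma_X^2}{2\epsilon_s}\le\frac{2\pi\Gamma_X^2}{\epsilon\,(1-\epsilon/E_X)} . \tag{26}
$$

The last step uses $s\ge p_0^2(1-\epsilon/E_X)$ and $\Psi^2(s)\le4\pi/s$. The latter holds for any normalized nonincreasing $\Psi^2$, so the bound does not depend on the size of the molecule.

For the bare QW, $\nu^0_\alpha$ has no peak at $s=0$. Equations (12) and (13) then give the total width for $\epsilon/E_X\to0$:

$$
\Gamma^{\rm QW}=\int_0^{p_0^2}\frac{ds}{4\pi}\,\Psi^2\sum_\alpha\frac{\gamma_\alpha}{1+\gamma_\alpha^2/\epsilon_s^2}+\Gamma_{\rm IP}\big|_{Z=1},\qquad
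\gamma_T=\frac{\Gamma_Xp_0}k,\quad\gamma_L=\frac{\Gamma_Xk}{p_0}. \tag{27}
$$

For $\Gamma_X\ll\epsilon$, the first term is the golden-rule rate for decay into an exciton and a photon [3]. The interface channel is of relative order $\Gamma_X/\epsilon$.

The limits (19) take a simple form when $\Gamma_X/\epsilon\to0$ and the molecule is compact, so that $\Psi$ is constant over the light cone. In that case $\Gamma^{\rm QW}=(2/3\pi)\Gamma_Xp_0^2\Psi^2(0)$. Let the spacer be $N$ half-wavelengths thick, $2p_0\ell=N\pi$. The roots $s_j\ge0$ tend to $k=jp_0/N$ with $j=N,N-2,\ldots\ge0$. The only exception is a wall-bound mode, whose weight vanishes exponentially.

In units of $\Gamma_Xp_0\Psi^2(0)/2\ell$, a $T$ root contributes 1 (or $1/2$ if $j=0$), and an $L$ root contributes $(j/N)^2$. Summing with and without $j=N$ gives

$$
\frac{\Gamma_\pm}{\Gamma^{\rm QW}}=\Big(1\pm\frac1N\Big)\Big(1\pm\frac1{2N}\Big). \tag{28}
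$$

The allowed interval is $[0,3]$ for a $\lambda/2$ spacer and $[3/8,15/8]$ for a $\lambda$ spacer. In this limit the molecule radiates as an in-plane point dipole. Its emission rate between ideal mirrors, including the factor 3, is classical [18], and particular Bragg cavities have been calculated [19]. Equation (28) adds that no choice of mirrors leaves the interval.

In particular, the hidden decay found in Ref. [1] cannot be removed from a $\lambda$-cavity by mirror design. The zero width given by single-mode theories at $\delta>\delta_2$ cannot occur in such a cavity.

We now evaluate the full formulas for the parameters quoted in Ref. [1]: $\Gamma_X=60\ \mu$eV, $\epsilon=1.1$ meV, $M=0.4m_0$, $p_0=2.7\times10^5$ cm$^{-1}$, $p_0\ell=\pi$, and the deuteron wavefunction with $a=200$ Å. Here $M\epsilon a^2\simeq2.3$, so the hypothesis on $f$ holds.

By Eq. (22), $V_s'(\ell)/V_s(\ell)$ increases with $s$ between its poles, and each polarization has exactly one positive root. The $T$ root lies at $s\simeq p_0^2$ and contributes $19\ \mu$eV. The $L$ root is the wall-bound mode and is negligible. Each of the two roots at $s=0$ contributes $69\ \mu$eV. Thus

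$$
\Gamma_-\simeq0.02\ {\rm meV},\qquad\Gamma_+\simeq0.16\ {\rm meV},\qquad\Gamma^{\rm QW}\simeq0.06\ {\rm meV}. \tag{29}
$$

The interface channel accounts for about $5\ \mu$eV of $\Gamma^{\rm QW}$.

These results support the qualitative picture of Ref. [1], but differ from it quantitatively in three respects.

First, Eq. (26) limits the interface channel to $21\ \mu$eV for any molecule radius, or to $41\ \mu$eV if both polarizations are treated as transverse. The value reported in Ref. [1] is $148\ \mu$eV. The on-shell formula used there is parametrized differently from Eq. (7), and we have not been able to trace the discrepancy.

Second, the density-of-states estimate of the $M_2$ step in Ref. [1] grows as $\Omega^4/\epsilon^2$, whereas Eq. (10) allows only $\Omega^2$. For $\Omega=3.7$ meV, Eq. (11) gives a step of 0.03 meV.

Third, the width of 0.2–0.3 meV inferred from four-wave mixing is above $\Gamma_+$. For the quoted radius, a better description of the mirrors cannot close this gap at leading order in $\epsilon/E_X$. The gap points to a larger molecule, to a nonradiative contribution as suggested in Ref. [9], or to effects outside the model.

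The scope of Eq. (19) should be kept in mind in this comparison. Although $\epsilon/E_X\simeq7\times10^{-4}$, we have not evaluated the constant $C$. The model omits mirror absorption, disorder, the QW thickness and the composite nature of excitons. Finally, there is no analogous two-sided limit on the on-shell Lamb shift, since Eq. (7) gives a logarithmic divergence of $\Delta$ whenever a peak of $\nu_\alpha$ reaches $s=0$.

## V. Conclusions

We have analyzed the bipolariton model for a QW at the center of a planar cavity, keeping all photon modes of both polarizations.

(i) For arbitrary lossless mirrors and any detuning, the XX radiative width lies between the limits (18), up to a mirror-independent error of order $\epsilon/E_X$.

(ii) The limits are sharp. They are the widths in an ideal cavity on the two sides of the critical point $M_2$. For a compact molecule with $\Gamma_X\ll\epsilon$ in a $\lambda$-cavity, they are $3/8$ and $15/8$ of the bare-QW width.

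(iii) In models with discrete cavity modes, the polariton-pair channels obey the exact sum rule (9). The width can grow at most quadratically with the Rabi splittings.

(iv) In a bare QW, dissociation into two interface polaritons contributes at most about $2\pi\Gamma_X^2/\epsilon$. It is a minor channel when $\Gamma_X\ll\epsilon$.
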